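\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{\mathsf{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Birch}{\textup{\textsc{Birch}}}
\newcommand{\PLCP}{\textup{P-LCP}}
\newcommand{\SSG}{\textup{SSG}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{On the complexity of inverting families of\\
exponential/generalized polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Generalizations of Birch's Theorem guarantee, under sign conditions, that a system of
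generalized polynomial equations has exactly one positive solution for all parameters.
We determine how hard it is to find this solution.
In the classical case, the task is a convex program.
We show that, given a bound on the monomials, the general task is polynomial-time
equivalent to the P-matrix linear complementarity problem.
For pointed coefficient cones, the bound can be computed from the data.
The equivalence persists for families that are robust in the exponents
and for families that are robust in the coefficients.
Even if all maximal minors of the coefficient and exponent matrices are nonzero
and agree in sign, the task is at least as hard as solving simple stochastic games.
If a single pair of minors disagrees, there can be exponentially many solutions,
and solvability is NP-hard.
As an application, we determine the computational content of the deficiency zero theorem
for conservative networks with generalized mass-action kinetics.
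\end{abstract}

\section{Introduction}

Let $W=(w^1,\ldots,w^n)$ and $\tilde W=(\tilde w^1,\ldots,\tilde w^n)$ be real
$d\times n$ matrices of rank~$d$.
For positive parameters $c\in\R^n$, they define the generalized polynomial system
\[
\sum_{j=1}^n c_j\,X^{\tilde w^j}\,w^j=y
\]
in $d$ positive unknowns $X_i$.
In the variables $x_i=\log X_i$, its left-hand side is the exponential map
\[
F_c\colon\R^d\to C^\circ,\qquad F_c(x)=W(c\circ\e^{\tilde W^\trans x}),
\]
where $C^\circ$ is the interior of $C=\cone W$.
We call the family $(F_c)$ \emph{bijective} if $F_c$ is bijective for every $c>0$.

By Birch's Theorem, the family is bijective if $W=\tilde W$, see~\cite[Section~4.2]{Fu}.
Extensions to $W\neq\tilde W$ were found in~\cite{MR12,CMPY}.
M\"uller, Hofbauer, and Regensburger~\cite{MHR} characterized the bijective families,
as well as those that stay bijective under small perturbations of $\tilde W$, of $W$,
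or of both.
This gave a deficiency zero theorem for chemical reaction networks (CRNs)
with generalized mass-action kinetics.

Birch's Theorem is useful in practice because the solution can be computed.
For $W=\tilde W$, the map $F_c$ is the gradient of a convex function,
and polynomial-time methods are known in the setting of log-linear models~\cite{SV,BLNW}.
For $W\neq\tilde W$, there is no such potential in general.
The existence proofs rest on Brouwer degree, differential topology,
and Hadamard's inversion theorem, and they give no efficient algorithm.

In this work, we identify the computational problem behind these theorems.
It is the linear complementarity problem with a P-matrix (\PLCP),
see Theorem~\ref{thm:main}.
On the one hand, any bijective family can be inverted to $L$ binary digits of residual
by solving a single \PLCP\ whose size is polynomial in $L$ and in the size of the data.
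The exponents are written in binary, so the degree may be exponentially large.
On the other hand, the inversion of families that are robust in the exponents,
or in the coefficients, already solves every \PLCP.
Hence the generalized Birch Theorem has a polynomial-time version
if and only if \PLCP\ can be solved in polynomial time,
a long-standing question in optimization~\cite{Me,FGMS}.

The link between P-matrices and the unique solvability of nonlinear equations
is classical, see e.g.~\cite{SW}.
So is the passage from piecewise linear equations to complementarity problems,
see~\cite{CPS,GBRS}.
However, a piecewise linear function needs exponentially many pieces to match $\exp$
to $L$ digits.
Short descriptions of such functions are known~\cite{BN,Ya},
but a P-matrix requires control of \emph{all} branches of the description,
including those that no input reaches.
Our main tool is a short description of an approximate exponential
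in which every branch is increasing, see Lemma~\ref{lem:exp}.
The two sign conditions in~\cite{MHR} then have separate roles:
the first yields the P-matrix, and the second confines the solution to a computable box.

The characterization in~\cite{MHR} is a multivariate Descartes' rule for exactly one solution.
One may hope that few violations of the sign condition allow only few solutions,
as in one variable.
Theorem~\ref{thm:one} shows that this fails for a single violation.

Our results are reductions.
We do not decide whether the equivalent problems can be solved in polynomial time.
For families that are robust in both matrices, we prove hardness only for
simple stochastic games, and we leave open whether all of \PLCP\ reduces to this case.

\subsection*{Organization of the work and main results}

Section~\ref{sec:fam} collects the known results that we use.

In Section~\ref{sec:inv}, we define the inversion problem and state the main result,
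Theorem~\ref{thm:main}.
The reduction to \PLCP\ follows from Lemmas~\ref{lem:range}, \ref{lem:lcp},
and~\ref{lem:exp}.
Subsection~\ref{sec:special} treats two cases in which no bound on the monomials
has to be supplied.

Section~\ref{sec:robust} contains the hardness results for the three robust classes,
Theorems~\ref{thm:exp}, \ref{thm:coeff}, and~\ref{thm:both}.
In Section~\ref{sec:one}, we allow one violation of the sign condition,
and in Section~\ref{sec:crn}, we turn to CRNs.

The appendices cover (A) size estimates and (B) a perturbation lemma for minors.

\subsection*{Notation}

Inequalities between vectors, the exponential, the logarithm, the absolute value $|x|$,
and the product $x\circ x'$ are componentwise.
We write $\norm{x}$ for the maximum norm, $\norm{x}_1$ for the $1$-norm,
and $e_i$ for the unit vectors.
The matrix $W_I$ consists of the columns of $W$ indexed by a set $I$ of cardinality~$d$.

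For a subspace $S\subseteq\R^n$, let $\sign(S)\subseteq\{-,0,+\}^n$ be its set of sign vectors.
Sign vectors are ordered componentwise by $0<-$ and $0<+$,
and $\overline T$ is the set of sign vectors that lie below some element of $T$.

Rational numbers are written in binary, and \emph{efficiently} means
in deterministic polynomial time.
Our problems come with a promise on the input.
One problem \emph{reduces} to another if each valid instance of the first
can be turned efficiently into one valid instance of the second,
and each answer to the latter can be turned efficiently into an answer to the former.
Two problems are \emph{equivalent} if each reduces to the other.

\section{Exponential maps and complementarity} \label{sec:fam}

We write $S=\ker W$, $\tilde S=\ker\tilde W$, $\tilde C=\cone\tilde W$, and
\[
\pi_I=\det(W_I)\det(\tilde W_I).
\]
For a diagonal matrix $D$, the Cauchy--Binet formula gives
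\begin{equation} \label{eq:cb}
\det(WD\tilde W^\trans)=\sum_I\pi_I\prod_{j\in I}D_{jj}.
\end{equation}
We call $W$ \emph{pointed} if $W^\trans\lambda>0$ for some $\lambda\in\R^d$.

\subsection{Previous results on bijectivity}

We need the following part of the characterization of bijective families.

\begin{thm}[Corollary~4, Proposition~7, and Theorem~14 in \cite{MHR}] \label{thm:bij}
If the family is bijective, then every $F_c$ is a diffeomorphism, and
\begin{itemize}
\item[(i)] the products $\pi_I$ are all $\ge0$ or all $\le0$, and not all of them vanish;
\item[(ii)] the support of each nonzero nonnegative vector in $\tilde S^\perp$
contains the support of a nonzero nonnegative vector in $S^\perp$.
\end{itemize}
\end{thm}

The family is \emph{robust in the exponents} (\emph{in the coefficients}, \emph{in both})
if it is bijective for all small perturbations of $\tilde W$ (of $W$, of both).
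Robustness involves the closure conditions
\begin{align}
\sign(S)&\subseteq\overline{\sign(\tilde S)}, \tag{cc} \label{cc}\\
\sign(\tilde S)&\subseteq\overline{\sign(S)}. \tag{cc$'$} \label{ccp}
\end{align}

\begin{thm}[Section~4 in \cite{MHR}] \label{thm:rob}
\leavevmode
\begin{itemize}
\item[(a)] Condition \eqref{cc} holds if and only if the products $\pi_I$
with $\det(W_I)\neq0$ are all positive or all negative.
It is equivalent to robustness in the exponents.
\item[(b)] Condition \eqref{ccp} holds if and only if the products $\pi_I$
with $\det(\tilde W_I)\neq0$ are all positive or all negative,
and if and only if $\sign(\tilde S^\perp)\subseteq\overline{\sign(S^\perp)}$.
It is necessary for robustness in the coefficients,
and sufficient if $C=\tilde C=\R^d$.
\item[(c)] The family is robust in both if and only if all products $\pi_I$
are positive or all are negative.
\end{itemize}
\end{thm}

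\subsection{Previous results on complementarity and games}

A square matrix is a \emph{P-matrix} if all its principal minors are positive.

\begin{thm}[\cite{STW}, see also \cite{CPS}] \label{thm:stw}
Let $M\in\R^{m\times m}$ be a P-matrix and $q\in\R^m$.
Then there is exactly one $z\in\R^m$ with
\[
z\ge0,\qquad Mz+q\ge0,\qquad z\cdot(Mz+q)=0.
\]
\end{thm}

The problem \PLCP\ asks for this $z$, given a rational P-matrix $M$ and a rational vector~$q$.

A (discounted) \emph{simple stochastic game} has nodes $1,\ldots,d$
and a rational discount factor $\gamma\in(0,1)$.
Each node $i\ge3$ has two successors $a(i),b(i)$ and an operation $\mathrm{op}_i$,
which is the maximum, the minimum, or the arithmetic mean.
By the contraction principle, the equations
\begin{equation} \label{eq:game}
\xi_1=0,\qquad\xi_2=1,\qquad
\xi_i=\gamma\,\mathrm{op}_i(\xi_{a(i)},\xi_{b(i)})\quad(i\ge3)
\end{equation}
have a unique solution $\xi$.
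The problem \SSG\ asks for $\xi$.
Deciding the winner of an undiscounted game reduces to it~\cite{Co}.
For reductions from games to complementarity problems, see~\cite{GR,JS}.

\section{Inversion} \label{sec:inv}

From now on, $W$, $\tilde W$, and $y$ are rational.
Each parameter $c_j$ is given as a product of rational powers of positive rationals.
This includes rational parameters, and it is the form in which parameters arise from CRNs.
We only use that $b=\log c$ can be approximated efficiently to any number of digits.

\begin{dfn}
Let the family be bijective, and let $y\in C^\circ$.
An integer $B\ge2$ is a \emph{bound} for $(c,y)$ if every $y'$ with $\norm{y'-y}\le1/B$
lies in $C^\circ$, and the monomials at $x'=F_c^{-1}(y')$ satisfy
$c_j\,\e^{\tilde w^j\cdot x'}\le B$ for all $j$.

The problem \Birch\ is the following.
Given a bijective family, $c$, $y$, a bound $B$, and a rational $\eps>0$,
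find $x\in\Q^d$ with $\norm{F_c(x)-y}\le\eps$.
\end{dfn}

By compactness, every $y\in C^\circ$ has a bound.
It is part of the input since, in general, the monomials at the solution
can have exponentially many digits before the point.
No lower bound on the monomials and no condition number is assumed.

Our main result is the following equivalence.

\begin{thm} \label{thm:main}
The following problems are equivalent:
\begin{enumerate}
\item \PLCP,
\item \Birch,
\item \Birch\ for pointed $W$ and families that are robust in the exponents,
\item \Birch\ for families that are robust in the coefficients.
\end{enumerate}
\end{thm}

A solution of a \PLCP\ always exists and can be checked efficiently.
As in~\cite{Me}, this has the following consequence.

\begin{cor}
\Birch\ is not NP-hard, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{cor}

Problems 3 and 4 are special cases of Problem 2,
and Problem 1 reduces to them by Theorems~\ref{thm:exp} and~\ref{thm:coeff} below.
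In this section, we reduce Problem 2 to Problem~1.
Fix an instance of \Birch, and let
\[
A=1+\sum_{j=1}^n\norm{w^j}.
\]
First, we use condition (ii) to bound the logarithms of the monomials from below.

\begin{lem} \label{lem:range}
One can efficiently compute an integer $R$ such that
$\norm{F_c(x)-y}\le\frac1{2B}$ implies $\norm{b+\tilde W^\trans x}\le R$.
\end{lem}

\begin{proof}
Let $y'=F_c(x)$ with $\norm{y'-y}\le\frac1{2B}$, and let $z=\tilde W^\trans x$ and $u=b+z$.
Choose an integer $H\ge2AB+\norm{b}$.
Since $u_j\le\log B$, we have $z_j\le H$ for all $j$.

Let $\lambda\neq0$ with $W^\trans\lambda\ge0$.
The cube of radius $\frac1{2B}$ around $y'$ lies in $C$, where $\lambda$ is nonnegative.
Hence
\[
\frac{\norm{\lambda}_1}{2B}\le\lambda\cdot y'
=\sum_j(\lambda\cdot w^j)\,\e^{u_j}
\le\norm{\lambda}_1\,A\max_{j:\,\lambda\cdot w^j>0}\e^{u_j}.
\]
Thus the support of $W^\trans\lambda$ contains an index $j$ with $u_j\ge-\log(2AB)$,
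and so $z_j\ge-H$.
By (ii), the support of each nonzero nonnegative vector in $\tilde S^\perp$
also contains such an index.

Write $z$ as a conformal sum of at most $n$ elementary vectors of $\tilde S^\perp$,
see Appendix~\ref{app:size}, and let $\zeta$ be one of them.
If $\zeta$ has a positive entry $\zeta_j$, then $0<\zeta_j\le z_j\le H$.
Otherwise $-\zeta\ge0$, and there is $j$ with $-H\le z_j\le\zeta_j<0$.
In both cases, $\zeta$ has a nonzero entry of absolute value at most $H$.
The ratios of the nonzero entries of $\zeta$ are bounded by an efficiently computable
integer $\kappa$.
Hence $\norm{z}\le n\kappa H$, and we take $R=(n\kappa+1)H$.
\end{proof}

Next, we describe piecewise linear maps by nested absolute values.
This is the abs-normal form of~\cite{GBRS}.

\begin{dfn}
A \emph{cascade} of length $m$ is a description of a map $G$ by rational equations
\begin{equation} \label{eq:cascade}
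z=a+Ux+L|z|,\qquad G(x)=g+Vx+Y|z|,
\end{equation}
where $z\in\R^m$ and $L$ is strictly lower triangular.
Let $\Sigma$ be a diagonal matrix with diagonal entries $\pm1$.
If $|z|$ is replaced by $\Sigma z$, then the output is affine in $x$, with matrix
\[
J_\Sigma=V+Y\Sigma(\Id-L\Sigma)^{-1}U.
\]
The $2^m$ matrices $J_\Sigma$ are the \emph{formal Jacobians} of the cascade.
For scalar input and output, we call them \emph{formal slopes}.
\end{dfn}

We do not require that $\Sigma$ is the sign pattern of $z$ for some input.
Cascades can be composed and placed in parallel.
Then the lengths add, and the formal Jacobians obey the chain rule,
with independent signs in each part.

The next lemma is known in essence~\cite{GBRS}. We include its short proof.

\begin{lem} \label{lem:lcp}
Let $G\colon\R^d\to\R^d$ be given by a cascade whose formal Jacobians
have nonzero determinants of the same sign.
Then $G(x)=y$ has a unique solution, and computing it reduces to \PLCP.
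\end{lem}

\begin{proof}
Let
\[
H_\Sigma=\begin{pmatrix}V&Y\Sigma\\-U&\Id-L\Sigma\end{pmatrix},\qquad
H=H_{\Id},\qquad
K=\begin{pmatrix}-Y\\\Id+L\end{pmatrix}.
\]
Since $\det(\Id-L\Sigma)=1$, Schur's formula gives $\det H_\Sigma=\det J_\Sigma$.
Write $z=z^+-z^-$ and $|z|=z^++z^-$ with $z^\pm\ge0$ and $z^+\cdot z^-=0$.
Then \eqref{eq:cascade} with $G(x)=y$ is equivalent to
\begin{equation} \label{eq:lcp}
\begin{pmatrix}x\\z^+\end{pmatrix}
=H^{-1}\begin{pmatrix}y-g\\a\end{pmatrix}+H^{-1}Kz^-.
\end{equation}
The last $m$ rows have the form $z^+=q+Mz^-$, and the first $d$ rows determine $x$ from~$z^-$.

Let $N\subseteq\{1,\ldots,m\}$, and let $\Sigma_{ii}=-1$ exactly for $i\in N$.
Then $H_\Sigma$ arises from $H$ by replacing column $d+i$ with column $i$ of $K$,
for all $i\in N$.
Hence the principal minor of $M$ indexed by $N$ equals
\[
\det(H^{-1}H_\Sigma)=\det J_\Sigma/\det J_{\Id}>0.
\]
Thus $M$ is a P-matrix, and Theorem~\ref{thm:stw} applies.
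\end{proof}

Finally, we approximate the exponential function.
We combine repeated squaring with the sawtooth expansion of the square, cf.~\cite{BN,Ya}.
What matters here is the statement about formal slopes.

\begin{lem} \label{lem:exp}
Let $P,R\ge1$ be integers, and let $\delta>0$ be rational.
In time polynomial in $P$ and in the sizes of $R$ and $\delta$,
one can construct a cascade $\varphi\colon\R\to\R$ whose formal slopes are all positive
and which satisfies
\[
|\varphi(t)-\e^t|\le\delta\quad\text{for } -R\le t\le P.
\]
\end{lem}

\begin{proof}
Let $N=2^r$ be the least power of two with $N\ge R+P$ and $N\ge3^{P+1}/\delta$.
Let $T(\tau)=1-|2\tau-1|$, let $T^i$ be its $i$-th iterate, and put
\[
\psi(\tau)=\tau-\sum_{i=1}^r4^{-i}\,T^i(\tau).
\]
This is a cascade of length $r$, with $z_1=2\tau-1$, $z_{i+1}=1-2|z_i|$,
and $T^i(\tau)=1-|z_i|$.
The formal slopes of $T^i$ are $\pm2^i$.
Hence every formal slope of $\psi$ is at least
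\[
1-\sum_{i=1}^r2^{-i}=2^{-r}>0.
\]

The function $h(\tau)=\tau(1-\tau)$ satisfies $4h(\tau)=T(\tau)+h(T(\tau))$.
By iteration, $\psi(\tau)=\tau^2+4^{-r}h(T^r(\tau))$.
For $\tau\in[0,1]$, it follows that $\tau^2\le\psi(\tau)\le\tau$
and $\psi(\tau)-\tau^2\le4^{-r-1}$.
Thus $\psi$ maps $[0,1]$ to itself, and
\[
|\psi(\tau)-\sigma^2|\le2|\tau-\sigma|+4^{-r-1}\quad\text{for }\tau,\sigma\in[0,1].
\]
The $r$-th iterate therefore satisfies
$|\psi^r(\tau)-\tau^N|\le2^r4^{-r-1}\le1/N$ on $[0,1]$.

Choose a rational $K>0$ with $|K-\e^P|\le1/N$, and define
\[
\varphi(t)=K\,\psi^r\Big(1+\frac{t-P}{N}\Big).
\]
This is a cascade of length $r^2$ with coefficients of polynomial size.
By the chain rule, its formal slopes are positive.
For $s=P-t\in[0,N]$, the inequality $\e^s\ge(1+s/N)^N$ and Bernoulli's inequality give
\[
0\le\e^{-s}-\Big(1-\frac sN\Big)^N
\le\e^{-s}\Big(1-\Big(1-\frac{s^2}{N^2}\Big)^N\Big)
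\le\frac{s^2\e^{-s}}N\le\frac1N.
\]
Altogether, $|\varphi(t)-\e^t|\le(1+2\e^P)/N\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (\Birch\ reduces to \PLCP)]
Let $\rho=\min(\eps,\frac1{2B})$ and $\delta=\rho/(2A)$.
Take $R$ from Lemma~\ref{lem:range}, and let $P=\lceil\log_2B\rceil+1$.
Construct $\varphi$ by Lemma~\ref{lem:exp} for the interval $[-R-1,P]$,
and choose $b'\in\Q^n$ with $\norm{b'-b}\le\delta/(2B)$.
Consider the cascade
\[
G(x)=\sum_{j=1}^n\varphi(b_j'+\tilde w^j\cdot x)\,w^j.
\]
Its formal Jacobians have the form $WD\tilde W^\trans$ with a positive diagonal matrix $D$.
By \eqref{eq:cb} and condition (i), their determinants are nonzero and have the same sign.
By Lemma~\ref{lem:lcp}, the equation $G(x)=y$ has a unique solution,
and one \PLCP\ yields it.
It remains to show that this solution is an answer to \Birch.

Let $Q$ be the cube of radius $\rho$ around $y$.
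Let $y'\in Q$, $x'=F_c^{-1}(y')$, and $u=b+\tilde W^\trans x'$.
Then $-R\le u_j\le\log B$, and hence
\[
|\varphi(u_j+b_j'-b_j)-\e^{u_j}|\le\delta+2B\,|b_j'-b_j|\le2\delta.
\]
Thus $\norm{G(x')-y'}\le2A\delta=\rho$.
The continuous map
\[
y'\mapsto y+y'-G(F_c^{-1}(y'))
\]
therefore sends $Q$ to itself.
By Brouwer's theorem, it has a fixed point $y'$.
The point $x=F_c^{-1}(y')$ satisfies $G(x)=y$, so it is the solution computed above.
Moreover, $\norm{F_c(x)-y}=\norm{y'-y}\le\eps$.
\end{proof}

\subsection{Special cases: $W$ is pointed or (cc$'$) holds} \label{sec:special}

In two cases, the bound $B$ can be dropped from the input.
They cover all instances in Sections~\ref{sec:robust} and~\ref{sec:crn}.

\begin{pro} \label{pro:bound}
Let the family be bijective, and let $y\in C^\circ$.
Assume that $W$ is pointed, or that \eqref{ccp} holds and $c$ is rational.
Then a bound for $(c,y)$ can be computed efficiently.
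\end{pro}

\begin{proof}
By Appendix~\ref{app:size}, we can compute an integer $\Delta$ with two properties.
Every facet of $C$ has an integer inner normal $\lambda$ with $\norm{\lambda}_1\le\Delta$.
Every solvable system of inequalities of the form $\pm\lambda\cdot w^j\ge1$
has a solution with $\norm{\lambda}_1\le\Delta$.

Let $D$ be a common denominator of the entries of $y$.
Each of the facet normals satisfies $\lambda\cdot y\ge1/D$.
Hence every $y'$ with $\norm{y'-y}\le1/(2D\Delta)$ lies in $C^\circ$.
Let $v=c\circ\e^{\tilde W^\trans x'}$ with $Wv=y'$. It remains to bound $v$.

If $W$ is pointed, choose $\lambda$ with $\lambda\cdot w^j\ge1$ for all $j$
and $\norm{\lambda}_1\le\Delta$. Then
\[
\norm{v}_1\le\lambda\cdot y'\le\Delta(\norm{y}+1).
\]
Now let \eqref{ccp} hold.
We have $\sign(v-c)=\sign(\tilde W^\trans x')\in\sign(\tilde S^\perp)$.
By Theorem~\ref{thm:rob}(b), there is $\lambda$ with $\norm{\lambda}_1\le\Delta$ such that
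$\lambda\cdot w^j\ge1$ if $v_j>c_j$ and $\lambda\cdot w^j\le-1$ if $v_j<c_j$. Then
\[
\norm{v-c}_1\le\lambda\cdot(y'-Wc)\le\Delta(\norm{y-Wc}+1). \qedhere
\]
\end{proof}

Under \eqref{ccp}, the last argument applies to any two vectors $v,v'$ of monomials
and gives $\norm{v-v'}_1\le\Delta\norm{Wv-Wv'}$.
In this case, a small residual also means a small error in the monomials.

\section{Inversion of robust families} \label{sec:robust}

For the first two reductions, let $(M,q)$ be an instance of \PLCP\ of order $m$.
After scaling, we may assume that $M$ and $q$ are integral.
We use a standard rounding argument.

\begin{lem} \label{lem:round}
One can efficiently compute an integer $\Delta$ with the following property.
Let $N\subseteq\{1,\ldots,m\}$, and assume that the inequalities
\begin{equation} \label{eq:round}
\begin{gathered}
\eta\ge0,\qquad z_i\ge-\eta\ \text{ and }\ (Mz+q)_i\ge-\eta\ \text{ for all } i,\\
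z_i\le\eta\ \text{ for } i\in N,\qquad(Mz+q)_i\le\eta\ \text{ for } i\notin N
\end{gathered}
\end{equation}
have a real solution $(z,\eta)$ with $\eta<1/\Delta$.
Then the solution of the \PLCP\ can be computed efficiently from $N$.
\end{lem}

\begin{proof}
The polyhedron \eqref{eq:round} contains no line, so $\eta$ attains its minimum at a vertex.
Let $\Delta$ bound the denominators of the vertices for all $N$.
Then the minimum is zero, and linear programming yields the solution.
\end{proof}

\subsection{Robustness in the exponents}

Trinomial equations and constant precision suffice.

\begin{thm} \label{thm:exp}
\PLCP\ reduces to \Birch\ with pointed $W$, condition \eqref{cc},
$c=(1,\ldots,1)^\trans$, and $\eps=\frac14$.
\end{thm}

\begin{proof}
Let $\Lambda=8\Delta$. In the variables $x_0\in\R$ and $x\in\R^m$, consider
\begin{equation} \label{eq:tri}
\e^{x_0}=\tfrac12,\qquad
\e^{x_i}+\e^{(Mx)_i+\Lambda q_ix_0}=1\quad(i=1,\ldots,m).
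\end{equation}
The columns of $W$ are unit vectors. Hence $W$ is pointed and $y\in C^\circ$.
We have $\det(W_I)\neq0$ if and only if $I$ selects one term from each equation.
In this case, $\pi_I$ is the principal minor of $M$ indexed by the equations
whose second term is selected. (The empty minor is 1.)
By Theorem~\ref{thm:rob}(a), condition \eqref{cc} holds.

Let $(x_0,x)$ be an answer. Then $\e^{x_0}\le\frac34$, so $t=-x_0>\frac14$.
With $z=-x/(\Lambda t)$, we have
\[
\tfrac34\le\e^{-\Lambda tz_i}+\e^{-\Lambda t(Mz+q)_i}\le\tfrac54.
\]
The larger of the two terms lies in $[\frac38,\frac54]\subset[\e^{-1},\e]$. Hence
\[
|\min(z_i,(Mz+q)_i)|\le\frac1{\Lambda t}\le\frac1{2\Delta}.
\]
Now apply Lemma~\ref{lem:round} to $N=\{i\mid z_i\le(Mz+q)_i\}$.
\end{proof}

By Theorem~\ref{thm:main}, the inversion of \emph{any} bijective family
thus reduces to a trinomial system of the form~\eqref{eq:tri}.

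\subsection{Robustness in the coefficients}

In this case, the hard instances are the central path equations
of interior point methods~\cite{KMNY}.

\begin{thm} \label{thm:coeff}
\PLCP\ reduces to \Birch\ with rational $c$ for families
that are robust in the coefficients.
\end{thm}

\begin{proof}
Choose $\ell$ such that $\eps=2^{-\ell}<1/(2\Delta)$, and consider
\[
\e^{x}-8^{-\ell}M\e^{-x}=q.
\]
Here $W=(\Id,-M)$ and $\tilde W=(\Id,-\Id)$.
Clearly $\tilde C=\R^m$, and $C=\R^m$ by Theorem~\ref{thm:stw}.
If $\det(\tilde W_I)\neq0$, then $I$ selects one of $\e^{x_i}$ and $\e^{-x_i}$ for each $i$,
and $\pi_I$ is a principal minor of $M$.
By Theorem~\ref{thm:rob}(b), the family is robust in the coefficients.

Let $x$ be an answer, $z=8^{-\ell}\e^{-x}>0$, and $N=\{i\mid x_i\ge-\ell\}$.
Then $\norm{Mz+q-\e^x}\le\eps$.
For $i\in N$, we have $z_i\le(\e/8)^\ell\le\eps$.
For $i\notin N$, we have $(Mz+q)_i\le\e^{-\ell}+\eps\le2\eps$.
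Hence \eqref{eq:round} holds with $\eta=2\eps$.
\end{proof}

\subsection{Robustness in both}

The strongest sign condition in~\cite{MHR} requires that $W$ and $\tilde W$
define the same uniform oriented matroid.
In terms of signs, this case cannot be distinguished from the convex case $W=\tilde W$.
Still, it contains stochastic games.

\begin{thm} \label{thm:both}
\SSG\ reduces to \Birch\ with pointed $W$, $c=(1,\ldots,1)^\trans$,
and $\pi_I>0$ for all $I$.
\end{thm}

The reason is that the oriented matroid of a game does not depend on the discount factor.
For a game as in~\eqref{eq:game}, let $\Gamma(t)$ be the $d\times(2d-2)$ matrix with columns
\[
-e_1,\quad-e_2,\qquad\text{and}\qquad
te_{a(i)}-e_i,\quad te_{b(i)}-e_i\quad(i\ge3).
\]
A column written with the term $-e_i$ \emph{belongs} to node $i$.

\begin{lem} \label{lem:gain}
The sign of each minor of $\Gamma(t)$, of any size, is constant for $t\in(0,1)$.
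\end{lem}

\begin{proof}
The nonzero entries are $-1$, $t$, and $t-1$, and each column has at most two of them.
Expand a minor along rows and columns with at most one nonzero entry, as long as possible.
Unless the minor vanishes identically, what remains is empty
or has exactly two nonzero entries in each row and each column.
Up to permutations, it is block diagonal, with one block per cycle.
The determinant of each block has the form $\pm t^k\pm t^l$,
whose sign is constant on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Let $\Lambda\ge200/(1-\gamma)$ be an integer, to be fixed at the end,
and let $\theta=1/(d\Lambda^2)$.
Put $\beta_1=\beta_2=1$.
For $i\ge3$, put $\beta_i=\Lambda$, $-\Lambda$, or $1/\Lambda$
if $\mathrm{op}_i$ is the maximum, the minimum, or the mean, respectively.
Let $\sigma_i=\pm1$ be the sign of $\beta_i$.

Let $U$ arise from $\Gamma(\theta)$ by multiplying the columns of node $i$ by $\sigma_i$,
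and let $\tilde U$ arise from $\Gamma(\gamma)$ by multiplying them by $\beta_i$.
By Lemma~\ref{lem:gain}, corresponding minors of $U$ and $\tilde U$ have equal signs.
Lemma~\ref{lem:pert} in Appendix~\ref{app:pert} yields a matrix $E$ with entries
in $(0,\theta]$ such that
\[
W=U+E\quad\text{and}\quad\tilde W=\tilde U+E
\]
satisfy $\pi_I>0$ for all $I$.
Let $\eta=(1,\frac12,2,\ldots,2)^\trans$, $y=-\sigma\circ\eta$, and $\eps=\theta$.

Each column of $W$ that belongs to node $i$ differs from $-\sigma_ie_i$
by at most $2\theta$ in every entry.
Hence $-\sigma\cdot w^j\ge1-2d\theta\ge\frac12$, and $W$ is pointed.
Select one column per node, and multiply row $i$ by $-\sigma_i$.
The resulting matrix differs from $\Id$ by at most $2d\theta\le\frac1{100}$ in operator norm.
Its inverse therefore maps $\eta$ to a positive vector, and so $y\in C^\circ$.

Let $x$ be an answer, and let $v=\e^{\tilde W^\trans x}$.
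Then $\norm{v}_1\le-2\sigma\cdot Wv\le6d$.
Let $s_i$ be the sum of the $v_j$ that belong to node $i$.
The $i$-th equation gives $|s_i-\eta_i|\le\theta+2\theta\norm{v}_1\le13d\theta$, and hence
\[
|\log(s_i/\eta_i)|\le52d\theta.
\]
Replacing $\tilde W$ by $\tilde U$ changes $\log s_i$ by at most $d\theta\norm{x}$.
After division by $|\beta_i|\ge1/\Lambda$, we obtain
\begin{equation} \label{eq:soft}
\norm{\Psi(x)-x}\le(52+\norm{x})/\Lambda,
\end{equation}
where $\Psi_1=0$, $\Psi_2=\log2$, and
\[
\Psi_i(x)=\frac1{\beta_i}
\log\frac{\e^{\beta_i\gamma x_{a(i)}}+\e^{\beta_i\gamma x_{b(i)}}}2\quad(i\ge3).
\]
The last expression lies between $\gamma x_{a(i)}$ and $\gamma x_{b(i)}$.
If $\norm{x}\ge1$, then \eqref{eq:soft} gives $1-\max(\gamma,\log2)\le53/\Lambda$,
contradicting the choice of $\Lambda$. Hence $\norm{x}<1$.

Define $\Phi$ by $\Phi_1=0$, $\Phi_2=\log2$, and
$\Phi_i(x)=\gamma\,\mathrm{op}_i(x_{a(i)},x_{b(i)})$.
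This is a $\gamma$-contraction with fixed point $\xi\log2$.
Moreover, $|\Psi_i(x)-\Phi_i(x)|\le1/\Lambda$.
For maxima and minima, the difference is at most $(\log2)/\Lambda$.
For means, use $\norm{x}<1$ and $0\le\log\cosh s\le s^2/2$.
Thus $\norm{\Phi(x)-x}\le54/\Lambda$, and
\[
\norm{x-\xi\log2}\le\frac{54}{\Lambda(1-\gamma)}.
\]
After fixing the successors that attain the maxima and minima,
\eqref{eq:game} is a nonsingular linear system for $\xi$.
Hence the denominators of $\xi$ are at most an efficiently computable integer $D$.
For $\Lambda\ge400D^2/(1-\gamma)$, continued fractions recover $\xi$ from~$x$.
\end{proof}

\section{One violation of the sign condition} \label{sec:one}

Let $d=1$, and assume that exactly one product $\pi_I$ is positive.
Then Descartes' rule for $F_c'$ and Rolle's theorem allow at most three solutions.
In several variables, no bound in terms of the number of such products exists.
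(For sign-sensitive bounds of a different kind, see~\cite{Bi}.)

\begin{thm} \label{thm:one}
Consider pairs $W,\tilde W$ for which exactly one product $\pi_I$ is positive.
\begin{itemize}
\item[(a)] For $d=2k+1$, the equation $F_c(x)=y$ can have $2^k$ isolated solutions.
\item[(b)] It is NP-hard to decide whether $F_c(x)=y$ has a solution.
\end{itemize}
\end{thm}

\begin{proof}
Consider a program with input $X_0>0$ in which each of $X_1,\ldots,X_N$
is a sum of terms $cX_l^{\pm1}$, with $c>0$ and an earlier index $l$.
We encode the equation $X_N=1$ in the variables $u$ and $p_i,r_i$ for $i=1,\ldots,N$.
Put $p_0=2u$ and $r_0=0$.
The instruction $X_i=\sum cX_l+\sum c'X_{l'}^{-1}$ becomes
\[
\e^{p_i}-\sum c\,\e^{p_l}-\sum c'\e^{r_{l'}}=0,\qquad
-\e^{-r_i}+\sum c\,\e^{-r_l}+\sum c'\e^{-p_{l'}}=0.
\]
By induction, these equations say that $p_i=u+\log X_i$ and $r_i=u-\log X_i$,
where $X_0=\e^u$.
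We add the equation $\e^u-\e^{p_N}=0$, which says that $X_N=1$.

Move the constant terms to the right-hand side, and give every other term its own column.
Then each column of $W$ and of $\tilde W$ has exactly one nonzero entry.
Hence $\pi_I\neq0$ if and only if $I$ selects one term from each equation,
and these terms involve distinct variables.
Label each equation by the variable in its first term, so that $I$ defines a permutation.
The product of coefficient and exponent is positive for first terms
and negative for all other terms.
The selection of all first terms gives $\pi_I>0$.
Any other selection has exactly one nontrivial cycle, since each such cycle passes through $u$.
If its length is $\ell$, then $\pi_I$ has the sign $(-1)^{\ell-1}(-1)^\ell=-1$.
Thus exactly one product is positive.

(a) Let $K\ge6$ be an integer, let $a_i=4^{k-i}K$, and take
\[
X_i=2^{-a_i}(X_{i-1}+X_{i-1}^{-1}),\qquad i=1,\ldots,k.
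\]
Write $s_i=\log_2X_i$, and solve backwards from $s_k=0$.
If $|s_i|\le a_i/3$, then there are exactly two values of $s_{i-1}$.
They have opposite signs, and
\[
K/2\le a_i+s_i-1\le|s_{i-1}|\le a_i+s_i\le a_{i-1}/3.
\]
Hence $X_k=1$ has exactly $2^k$ solutions,
one for each sign pattern of $(s_0,\ldots,s_{k-1})$.

(b) Take a 3-SAT formula with $k$ variables and $m$ clauses,
and choose $K$ with $2^{K/2}\ge12m$.
In the program above, represent the $i$-th variable by $X_{i-1}$
and its negation by $X_{i-1}^{-1}$.
Append the sums $Z_1,\ldots,Z_m$ of the three literals of each clause, and the output
\[
Z=3\sum_{l=1}^mZ_l^{-1}+2^{-2a_1}X_0.
\]
If $Z=1$, then all $Z_l>3$.
So each clause has a literal with value greater than 1, and the formula is satisfiable.
Conversely, a satisfying assignment and part (a) give an input $X_0$
with all $Z_l\ge12m$ and $X_0\le2^{4a_1/3}$. Then $Z<1$.
Since $Z\to\infty$ as $X_0\to\infty$, the equation $Z=1$ has a solution.
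\end{proof}

\section{Applications to Chemical Reaction Networks} \label{sec:crn}

We recall the setting of~\cite{MR14,MHR}.
A CRN with generalized mass-action kinetics on $n$ species is a directed graph.
Each vertex $i$ carries a stoichiometric complex $y(i)\in\R^n_{\ge0}$
and a kinetic-order complex $\tilde y(i)\in\R^n$,
and each edge carries a positive rate constant.
The concentrations $v\in\R^n_{>0}$ obey
\[
\frac{\mathrm dv}{\mathrm dt}=\sum_{i\to i'}k_{i\to i'}\,v^{\tilde y(i)}\big(y(i')-y(i)\big).
\]
The differences $y(i')-y(i)$ along the edges span $S=\ker W$,
and the differences $\tilde y(i')-\tilde y(i)$ span $\tilde S=\ker\tilde W$.
The vector $Wv$ is conserved, and the network is \emph{conservative} if $W$ is pointed.
The deficiency $\delta$ is the number of vertices, minus the number of components,
minus $\dim S$. The kinetic deficiency $\tilde\delta$ is defined with $\tilde S$ instead.
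The network is \emph{weakly reversible} if its components are strongly connected.

Let the network be weakly reversible with $\delta=\tilde\delta=0$,
and let $K>0$ be a vector in the kernel of its Laplacian matrix.
By~\cite{MR14}, the complex-balanced equilibria are the solutions of
\begin{equation} \label{eq:cbe}
v^{\tilde y(i')-\tilde y(i)}=K_{i'}/K_i\quad\text{for all edges } i\to i',
\end{equation}
and they form a nonempty set $c\circ\e^{\tilde S^\perp}$.
The deficiency zero theorem \cite[Theorem~45]{MHR} states that there is exactly one of them
in each stoichiometric class, for all rate constants,
if and only if the family $(F_c)$ is bijective.
Its robust version \cite[Theorem~46]{MHR} holds under~\eqref{cc}.

Now let all data be rational. Then $K$ can be chosen rational.
Linear algebra yields a solution $c$ of~\eqref{eq:cbe}
whose entries are products of rational powers of the ratios $K_{i'}/K_i$.
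Given an initial state $v^0>0$ and $\eps>0$, to \emph{compute the equilibrium} means
to find $x\in\Q^d$ such that the equilibrium $v=c\circ\e^{\tilde W^\trans x}$
satisfies $\norm{Wv-Wv^0}\le\eps$.

\begin{thm}[computational $\delta=\tilde\delta=0$ theorem]
Consider conservative, weakly reversible CRNs with generalized mass-action kinetics,
$\delta=\tilde\delta=0$, and a bijective family $(F_c)$.
Computing the equilibrium is equivalent to \PLCP.
This remains true for networks that satisfy \eqref{cc}
and consist of reactions $\mathsf A_i\rightleftarrows\mathsf B_i$
with all rate constants equal to 1.
\end{thm}

\begin{proof}
The task is an instance of \Birch\ with $y=Wv^0$,
and Proposition~\ref{pro:bound} supplies the bound.
By Theorem~\ref{thm:main}, it reduces to \PLCP.

Conversely, let $(M,q)$ and $\Lambda$ be as in Theorem~\ref{thm:exp}.
Take species $\mathsf A_0,\ldots,\mathsf A_m$ and $\mathsf B_1,\ldots,\mathsf B_m$,
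with concentrations $a_i$ and $b_i$.
For $i=1,\ldots,m$, take the reactions
\[
\mathsf A_i\to\mathsf B_i\ \text{ with rate }\ a_0^{\Lambda q_i}\prod_{j=1}^ma_j^{M_{ij}},
\qquad
\mathsf B_i\to\mathsf A_i\ \text{ with rate }\ b_i.
\]
There are $2m$ vertices and $m$ components, and $\dim S=\dim\tilde S=m$.
Hence $\delta=\tilde\delta=0$.
The conserved quantities are $a_0$ and the sums $a_i+b_i$, and $c=(1,\ldots,1)^\trans$.
If all initial concentrations equal $\frac12$,
then the equilibrium equations for $x_i=\log a_i$ are exactly~\eqref{eq:tri}.
\end{proof}

Thus existence and uniqueness carry over from mass-action kinetics
under the closure condition.
Efficient computation carries over if and only if \PLCP\ can be solved in polynomial time.

\appendix
\section*{Appendices}

\section{Elementary vectors and size estimates} \label{app:size}

A nonzero vector of a subspace of $\R^n$ is \emph{elementary} if its support is minimal.
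Every vector $z$ of the subspace is a sum of at most $n$ elementary vectors $\zeta$
with $\sign(\zeta)\le\sign(z)$, see~\cite{Ro}. Such a sum is called \emph{conformal}.

Up to a common factor and signs, the nonzero entries of an elementary vector
of $\tilde S^\perp$ are maximal minors of $\tilde W$.
Scale $\tilde W$ to an integer matrix with entries of absolute value at most $h$.
Then the ratios of these entries have absolute value at most $\kappa=d!\,h^d$.

Similarly, Cramer's rule bounds the facet normals of a rational cone,
the vertices of a rational polyhedron,
and some solution of each solvable rational system of linear inequalities.
The bounds on numerators and denominators have polynomial size,
and they depend only on the dimension and on the sizes of the coefficients.
For these facts, and for polynomial-time linear programming and continued fractions,
see~\cite{Sc}.

\section{A perturbation lemma for minors} \label{app:pert}

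\begin{lem} \label{lem:pert}
Let $U,\tilde U\in\Q^{d\times n}$ with $d\le n$ be such that corresponding minors,
of all sizes, have equal signs, and let $\theta\in(0,1)$ be rational.
Then one can efficiently compute a matrix $E$ with entries in $(0,\theta]$ such that
\[
\det\big((U+E)_I\big)\det\big((\tilde U+E)_I\big)>0\quad\text{for all } I.
\]
\end{lem}

\begin{proof}
Let $h=d(d+n)$ and $E_{ij}=t^{h+i+j}/(i+j)$.
By the expansion of the determinant of a sum,
\[
\det\big((U+E)_I\big)=\sum_{R,J}\pm\det(U_{R^c,\,I\setminus J})\det(E_{R,J}).
\]
Here $R$ is a set of rows with complement $R^c$,
the set $J\subseteq I$ has the same cardinality as $R$,
and the sign depends only on $R$, $J$, and $I$.
The minors of the Cauchy matrix $(1/(i+j))$ are positive.
Hence $\det(E_{R,J})$ is a positive multiple of the power of $t$ with exponent
\[
h\,|R|+\sum_{i\in R}i+\sum_{j\in J}j.
\]

We claim that exactly one nonzero term has the lowest exponent.
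The two sums add up to at most $h$, so $|R|$ must be as small as possible.
That is, $|R|=d-\operatorname{rank}(U_I)$.
A minor of $U_I$ whose size equals the rank is nonzero if and only if
its rows form a row basis and its columns form a column basis.
Thus $R^c$ and $I\setminus J$ must be bases with maximal index sums.
Since the indices are distinct, both bases are unique, by the greedy algorithm.

The position and the sign of the lowest term depend only on the signs of the minors of $U$.
Hence they are the same for $\tilde U$.
Each expansion has at most $4^d$ terms.
The nonzero coefficients lie between $1/\Delta$ and $\Delta$ in absolute value,
for an efficiently computable integer $\Delta$ that does not depend on $I$.
For $t=\theta/(4^d\Delta^2)$, the lowest term determines the sign of both determinants.
\end{proof}

\end{document}
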